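\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}

\title[Lattices of Extensions of Presentations]{Short Proofs for the
  Lattices of Extensions of Presentations of Transversal Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Adjoining a new element to some of the sets in a presentation $\mcA$
  of a rank-$r$ transversal matroid gives a family $T_\mcA$ of
  extensions.  Bonin proved that $T_\mcA$ is a distributive lattice,
  that all finite distributive lattices arise in this way, and that
  $T_\mcA\cap T_\mcB$ is a sublattice of $T_\mcA$ and $T_\mcB$; he
  also found sharp bounds on $|T_\mcA|$ and $|T_\mcA\cap T_\mcB|$.  We
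  give short proofs of all of these results, starting from Hall's
  theorem.  The bound on $|T_\mcA|$ comes from counting the closed
  sets of a digraph, with no classification of sublattices.  The two
  results on intersections come from a stronger statement: after
  reindexing, the termwise union $\mcC$ of $\mcA$ and $\mcB$ is a
  presentation, and $T_\mcA\cap T_\mcB=T_\mcC$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bonin and de Mier \cite{bdm} began the study of the set $T_\mcA$ of
single-element extensions of a transversal matroid $M$ that can be
obtained by enlarging the sets of a fixed presentation $\mcA$.  A
small case shows how this set depends on $\mcA$.  The uniform matroid
$U_{2,3}$ on $\{a,b,c\}$ has the presentations
$\mcA=(\{a,b\},\{b,c\})$ and $\mcB=(\{a,b\},\{a,c\})$.  With either
one, the new element can be made a loop, placed freely, or made
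parallel to $c$.  Only $\mcA$ can make it parallel to $a$, and only
$\mcB$ can make it parallel to $b$.  The three common extensions are
exactly those given by a third presentation, the termwise union
$(\{a,b\},\{a,b,c\})$.  We will see that this always happens, provided
the sets are listed in a suitable order.

The main results of Bonin \cite{bonin} are as follows.  (We use the
numbering of the 2015 arXiv version.)  Here $\mcA$ and $\mcB$ are
presentations of a rank-$r$ matroid $M$.
\begin{enumerate}
\item Under the weak order, $T_\mcA$ is a distributive lattice, and
  every finite distributive lattice is of this form (Theorems 3.1,
  3.4, and 3.19 there).
\item The set $T_\mcA\cap T_\mcB$ is a sublattice of $T_\mcA$ and of
  $T_\mcB$ (Theorem 3.14).
\item If $\mcA$ has rank $k$ in the order on presentations, then
  $|T_\mcA|\leq 2^{r-1}+2^{r-1-k}$ for $1\leq k<r$, which is sharp,
  and $|T_\mcA|\leq 2^{r-1}$ for $k\geq r$ (Theorem 4.1).
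\item If $\mcB$ is not a reindexing of $\mcA$, then $|T_\mcA\cap
  T_\mcB|\leq\frac34\cdot 2^r$, which is sharp (Theorem 4.5).
\end{enumerate}
Fink and Olarte \cite{fo} have since carried results of \cite{bdm}
over to valuated matroids, but we know of no proofs of (2)--(4) other
than Bonin's.  We prove all four statements in full, assuming nothing
from \cite{bonin} or \cite{bdm}.

Most of the work in \cite{bonin} goes into (2) and (3), and these are
the proofs that we change the most.  Bonin proves (2) by treating joins
and meets separately, the latter by an inclusion-exclusion computation
for each circuit of a meet.  In Section \ref{sec:lattice} we instead
reindex $\mcB$ once and show that $T_\mcA\cap T_\mcB$ is the lattice
of the termwise union.  This gives (2), and it makes (4) a special
case of (3).  To prove (3), Bonin uses a theorem of Chen, Koh, and Tan
\cite{ckt} to classify the sublattices of $2^{[r]}$ with more than
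$2^{r-1}$ elements, and then follows these lattices along a chain of
presentations, case by case.  That is delicate because the lattice
need not shrink at each step.  In Section \ref{sec:applic} we work
with $\mcA$ alone: if it has rank $k$, then $T_\mcA$ embeds in the
closed sets of a digraph with at least $k$ arcs, and a short induction
bounds the number of those sets.

Section \ref{sec:background} contains the few facts about
presentations that we need.  For general matroid theory, see Oxley
\cite{oxley}.

\section{Background}\label{sec:background}

Let $[r]=\{1,2,\ldots,r\}$, and let $\mcA=(A_i:i\in[r])$ be a sequence
of subsets of a finite set $E$.  A \emph{matching} of $X\subseteq E$
is an injection $\phi:X\to[r]$ with $e\in A_{\phi(e)}$ for all $e\in
X$.  The sets that have matchings are the independent sets of a
matroid $M[\mcA]$ on $E$ \cite{ef}, and $\mcA$ is a
\emph{presentation} of it.  Throughout, $M$ is a transversal matroid
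of rank $r$ on $E$, and, as in \cite{bonin}, its presentations have
exactly $r$ sets.  We write $r(X)$ for the rank of $X$ in $M$, and we
often omit the braces on singletons.

The \emph{support} of $X$ is $s_\mcA(X)=\{i:X\cap A_i\ne\emptyset\}$.
Hall's theorem \cite{hall} says that $X$ is independent if and only if
$|s_\mcA(Y)|\geq|Y|$ for all $Y\subseteq X$.  We always have
$r(X)\leq|s_\mcA(X)|$.  Call $X$ \emph{$\mcA$-tight} if equality
holds, that is, if some subset of $X$ has a matching onto $s_\mcA(X)$.
For instance, $\emptyset$ and $E$ are tight.  Parts (1) and (3) of the
first lemma are standard, and part (2) is in \cite{bdm}.

\begin{lemma}\label{lem:basic}
  Let $\mcA$ be a presentation of $M$.
  \begin{enumerate}
  \item If $Z$ is a circuit and $e\in Z$, then $Z$ and $Z-e$ are tight
    and have the same support.
  \item Any union of tight sets is tight.
  \item Each set $E-A_j$ is a flat of rank at most $r-1$.
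  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) All proper subsets of $Z$ are independent, so Hall's theorem
  gives $|s_\mcA(Z)|<|Z|$.  Hence equality holds throughout
  $|Z|-1\leq|s_\mcA(Z-e)|\leq|s_\mcA(Z)|\leq|Z|-1$.

  (2) Match a subset of $X$ onto $s_\mcA(X)$ and a subset of $Y$ onto
  $s_\mcA(Y)$.  The elements that the second matching sends outside
  $s_\mcA(X)$ are not in $X$.  Adding them to the first matching gives
  a matching onto $s_\mcA(X\cup Y)$.

  (3) A matching of a subset of $E-A_j$ does not use $j$, so it can be
  extended by sending any element of $A_j$ to $j$.
\end{proof}

For presentations $\mcA$ and $\mcB$ of $M$, write $\mcA\preceq\mcB$ if
$A_i\subseteq B_i$ for all $i$.  The \emph{rank} of $\mcA$ is the
greatest $k$ for which there is a chain
$\mcA_0\prec\mcA_1\prec\cdots\prec\mcA_k=\mcA$.  Set
$$\delta(\mcA)=\sum_{j=1}^r\bigl(r-1-r(E-A_j)\bigr).$$
It follows from work of Brualdi and Dinolt \cite{bd} that this order
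is graded, with rank function $\delta$; see \cite[Corollary
2.9]{bonin}.  Our proofs use only the following easy inequality.

\begin{lemma}\label{lem:rank}
  The rank of a presentation $\mcA$ is at most $\delta(\mcA)$.
\end{lemma}

\begin{proof}
  By Lemma \ref{lem:basic}(3), $\delta$ is non-negative.  If
  $\mcA\prec\mcB$, then each flat $E-B_j$ lies in the flat $E-A_j$,
  properly for some $j$, so $\delta(\mcA)<\delta(\mcB)$.
\end{proof}

Fix an element $x\notin E$.  For $I\subseteq[r]$, form $\mcA^I$ by
adjoining $x$ to the sets $A_i$ with $i\in I$.  Then $M[\mcA^I]$ is a
rank-$r$ extension of $M$, and we set
$$T_\mcA=\{M[\mcA^I]:I\subseteq[r]\}.$$
This set carries the \emph{weak order}: $N\leq_w N'$ if all
independent sets of $N$ are independent in $N'$.  For extensions of
$M$ by $x$, this says that each subset of $E$ that spans $x$ in $N'$
also spans $x$ in $N$.  In particular, an extension is determined by
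the subsets of $E$ that span $x$.

\begin{lemma}\label{lem:span}
  Let $N=M[\mcA^I]$.
  \begin{enumerate}
  \item If $Z$ is a circuit of $N$ with $x\in Z$, then $Z-x$ is
    $\mcA$-tight and $I\subseteq s_\mcA(Z-x)$.
  \item A set $X\subseteq E$ spans $x$ in $N$ if and only if
    $I\subseteq s_\mcA(Y)$ for some $\mcA$-tight set $Y\subseteq X$.
    If $X$ is itself $\mcA$-tight, this means that $I\subseteq
    s_\mcA(X)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (1) is Lemma \ref{lem:basic}(1) applied to $\mcA^I$, and it
  gives the ``only if'' half of part (2).  Conversely, if $Y$ is tight
  and $I\subseteq s_\mcA(Y)$, then $r_N(Y\cup x)\leq|s_\mcA(Y)|=r(Y)$,
  so $Y$ spans $x$.
\end{proof}

\section{Tight sets and the lattices of extensions}\label{sec:lattice}

\subsection{The lattices $L_\mcA$ and $T_\mcA$}

Let $L_\mcA$ be the family of all intersections of supports of
$\mcA$-tight sets.  For $I\subseteq[r]$, let $\sigma(I)$ be the
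intersection of those supports of tight sets that contain $I$; this is
the least member of $L_\mcA$ that contains $I$.  Bonin defines
$L_\mcA$ differently and derives this description, along with equation
(\ref{eq:circuits}) below, in \cite[Theorem 3.7]{bonin}.  Taking it as
the definition shortens the development.

\begin{thm}\label{thm:lattice}
  The family $L_\mcA$ is a sublattice of $2^{[r]}$ that contains
  $\emptyset$ and $[r]$.  The map $I\mapsto M[\mcA^I]$ is an order
  isomorphism of $L_\mcA$ onto $T_\mcA$, so $T_\mcA$ is a distributive
  lattice.  For every $I\subseteq[r]$, we have
  $M[\mcA^I]=M[\mcA^{\sigma(I)}]$ and
  \begin{equation}\label{eq:circuits}
    \sigma(I)=\bigcap_Z s_\mcA(Z-x),
  \end{equation}
  where $Z$ ranges over the circuits of $M[\mcA^I]$ that contain $x$.
\end{thm}

\begin{proof}
  The supports of tight sets include $\emptyset$ and $[r]$, and they
  are closed under unions by Lemma \ref{lem:basic}(2).  By the
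  distributive law, their intersections are closed under unions too.

  The support of a tight set contains $I$ if and only if it contains
  $\sigma(I)$, so Lemma \ref{lem:span}(2) gives
  $M[\mcA^I]=M[\mcA^{\sigma(I)}]$.  Thus the map is onto.  Now take
  $I,J\in L_\mcA$.  If $I\subseteq J$, then clearly $M[\mcA^I]\leq_w
  M[\mcA^J]$.  Conversely, assume $M[\mcA^I]\leq_w M[\mcA^J]$.  Each
  tight set $X$ with $J\subseteq s_\mcA(X)$ spans $x$ in $M[\mcA^J]$,
  hence in $M[\mcA^I]$, so $I\subseteq s_\mcA(X)$.  Intersecting over
  all such $X$ gives $I\subseteq J$.

  Finally, by Lemma \ref{lem:span}, each set $Z-x$ in
  (\ref{eq:circuits}) is a tight set whose support contains $I$, and
  every such tight set spans $x$ and so contains some $Z-x$.  This
  proves (\ref{eq:circuits}).
\end{proof}

By (\ref{eq:circuits}), the set $\sigma(I)$ is determined by the
matroid $M[\mcA^I]$, so it is the greatest $K$ with
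$M[\mcA^K]=M[\mcA^I]$.  Thus $\sigma$ and $L_\mcA$ are the closure
operator and the lattice defined in \cite{bonin}.

We next compare two presentations, one above the other.  This is
\cite[Theorem 3.2]{bonin}, and the last step of our proof is a form of
the circuit elimination used there.

\begin{thm}\label{thm:compare}
  Let $\mcA\preceq\mcC$ be presentations of $M$.  Every $\mcC$-tight
  set is $\mcA$-tight and has the same support in both presentations.
  Also, $L_\mcC\subseteq L_\mcA$, and $M[\mcA^I]=M[\mcC^I]$ for all
  $I\in L_\mcC$.  Thus $T_\mcC$ is a sublattice of $T_\mcA$.
\end{thm}

\begin{proof}
  The inequalities $r(X)\leq|s_\mcA(X)|\leq|s_\mcC(X)|$ give the first
  assertion, and hence $L_\mcC\subseteq L_\mcA$.  Fix $I\in L_\mcC$
  and set $N=M[\mcA^I]$.  Since $N\leq_w M[\mcC^I]$, we need only show
  that each circuit $X\cup x$ of $N$, with $X\subseteq E$, is
  dependent in $M[\mcC^I]$.  By Lemma \ref{lem:span}(1), we have
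  $I\subseteq s_\mcA(X)$ and $|s_\mcA(X)|=|X|$, so it suffices to show
  that $s_\mcC(X)=s_\mcA(X)$.

  Suppose instead that $e\in X\cap C_j$ and $j\notin s_\mcA(X)$.  Then
  $j\notin I$, so some $\mcC$-tight set $Y$ has $I\subseteq s_\mcC(Y)$
  and $Y\cap C_j=\emptyset$.  By the first assertion and Lemma
  \ref{lem:span}(2), $Y$ spans $x$ in $N$.  Since $(X-e)\cup x$ spans
  $e$, so does $(X-e)\cup Y$, and this set does not contain $e$.
  Hence $e$ lies in a circuit of $M$ inside $X\cup Y$.  That circuit
  meets $C_j$ but not $A_j$.  This contradicts the first assertion,
  since circuits are $\mcC$-tight.
\end{proof}

\subsection{Common extensions of two presentations}

Reindexing a presentation changes neither its tight sets nor its
extensions.  The count that we use to choose an indexing is the
classical one behind the uniqueness of the maximal presentation (see
Mason \cite{mason}, Bondy \cite{bondy}, and Brualdi and Dinolt
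\cite{bd}).  In place of cyclic flats, we apply it to the sets that
are tight in both presentations, which also play a central part in the
proof of \cite[Theorem 3.14]{bonin}.

\begin{thm}\label{thm:intersection}
  Let $\mcA$ and $\mcB$ be presentations of $M$.  After a suitable
  reindexing of $\mcB$, the sequence $\mcC=(A_i\cup B_i:i\in[r])$ is a
  presentation of $M$ and
  $$T_\mcA\cap T_\mcB=T_\mcC.$$
  In particular, $T_\mcA\cap T_\mcB$ is a sublattice of $T_\mcA$ and
  of $T_\mcB$.
\end{thm}

\begin{proof}
  Let $\mcF$ be the family of sets that are both $\mcA$-tight and
  $\mcB$-tight, and set
  $$P_i=\{X\in\mcF:X\cap A_i=\emptyset\},\qquad
  Q_i=\{X\in\mcF:X\cap B_i=\emptyset\}.$$ For any $P\subseteq\mcF$,
  the union $Y$ of the sets in $P$ is in $\mcF$ by Lemma
  \ref{lem:basic}(2), so
  $$|\{i:P\subseteq P_i\}|=r-r(Y)=|\{i:P\subseteq Q_i\}|.$$
  By downward induction on $|P|$, each $P$ therefore occurs equally
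  often among the $P_i$ and among the $Q_i$.  Reindex $\mcB$ so that
  $P_i=Q_i$ for all $i$.  Then
  \begin{equation}\label{eq:aligned}
    s_\mcA(X)=s_\mcB(X)=s_\mcC(X)\qquad\text{for all }X\in\mcF.
  \end{equation}

  The circuits of $M$ are in $\mcF$, so by (\ref{eq:aligned}) they are
  dependent in $M[\mcC]$.  The independent sets of $M$ are clearly
  independent in $M[\mcC]$.  Thus $\mcC$ is a presentation of $M$, and
  the sets in $\mcF$ are $\mcC$-tight.  By Theorem \ref{thm:compare},
  $T_\mcC$ is a sublattice of both $T_\mcA$ and $T_\mcB$.

  Conversely, let $N$ be in $T_\mcA\cap T_\mcB$, and write
  $N=M[\mcA^I]$ with $I\in L_\mcA$.  For each circuit $Z$ of $N$ that
  contains $x$, Lemma \ref{lem:span}(1), applied to $\mcA$ and to
  $\mcB$, gives $Z-x\in\mcF$.  So (\ref{eq:circuits}) and
  (\ref{eq:aligned}) give $I\in L_\mcC$, and Theorem \ref{thm:compare}
  gives $N=M[\mcC^I]\in T_\mcC$.
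\end{proof}

With this indexing, the sublattices of $L_\mcA$ and $L_\mcB$ that
correspond to $T_\mcA\cap T_\mcB$, which \cite[Theorem 3.14]{bonin}
shows to be isomorphic, are both equal to $L_\mcC$.  The indexing does
matter: if we swap the two sets of $\mcB$ in the example of Section
\ref{sec:intro}, then the termwise union has only two extensions.

\subsection{Realizing all finite distributive lattices}

By Birkhoff's theorem \cite{birkhoff}, every finite distributive
lattice is isomorphic to a sublattice of some $2^{[r]}$ that contains
$\emptyset$ and $[r]$.  The next result, \cite[Theorem 3.19]{bonin},
therefore shows that each such lattice is isomorphic to some $T_\mcA$.
We use Bonin's construction for uniform matroids and observe that it
gives both parts.

\begin{thm}\label{thm:all}
  Let $L$ be a sublattice of $2^{[r]}$ with $\emptyset,[r]\in L$.
  Then $L=L_\mcA$
  \begin{enumerate}
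  \item for a maximal presentation $\mcA$ of some rank-$r$ matroid,
    and also
  \item for some presentation $\mcA$ of $U_{r,n}$, for each $n\geq r$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $S_i$ be the least member of $L$ that contains $i$.  Define
  $\mcA$ on a set $E\supseteq[r]$ by giving each $i\in[r]$ the support
  $S_i$ and each other element any support in $L$.  Since $i\in S_i$,
  the set $[r]$ is a basis.  Each $I\in L$ is independent and has
  support $I$, so $L\subseteq L_\mcA$.  All supports are in $L$, so
  $L_\mcA\subseteq L$.

  For part (2), use $n-r$ other elements, each with support $[r]$.  To
  match an $r$-element set, send its elements in $[r]$ to themselves
  and the rest to the unused indices.

  For part (1), use other elements $1',2',\ldots,r'$, where $i'$ has
  support $S_i$.  The set $S_i$ is independent and $S_i\cup i'$ is
  dependent, so $i'$ is in a circuit with support $S_i$.  By symmetry,
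  so is $i$.  By the first assertion of Theorem \ref{thm:compare},
  circuits keep their supports in any presentation above $\mcA$, so no
  element can gain support.  Thus $\mcA$ is maximal.
\end{proof}

\section{Bounds on the number of extensions}\label{sec:applic}

The two theorems in this section are \cite[Theorems 4.1 and
4.5]{bonin}.

\begin{thm}\label{thm:bound}
  Let $M$ have rank $r\geq1$, and let $\mcA$ have rank $k$ in the
  order on presentations of $M$.  Then
  $$|T_\mcA|=|L_\mcA|\leq\Bigl(\frac12+\frac1{2^{k+1}}\Bigr)2^r.$$
  This is sharp for $0\leq k<r$.  If $k\geq r$, then
  $|T_\mcA|\leq2^{r-1}$.
\end{thm}

We begin with sharpness, using the simplest of Bonin's examples.  Let
$M$ be the free matroid on $[r]$.  For $0\leq k<r$, let $\mcA_k$ be
the presentation in which $1$ has support $[k+1]$ and each $i\geq2$
has support $\{i\}$.  Since $\mcA_0\prec\cdots\prec\mcA_k$ and
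$\delta(\mcA_k)=k$, Lemma \ref{lem:rank} shows that $\mcA_k$ has rank
$k$.  A set that omits $1$ or contains $[k+1]$ is tight and is its own
support.  There are $2^{r-1}+2^{r-1-k}$ such sets, so the bound is
attained.

For the upper bound, we describe a lattice of sets by a digraph, in
the usual way \cite{birkhoff}.  Our digraphs have no loops or repeated
arcs, but opposite arcs are allowed.  A set $I$ of vertices is
\emph{closed} if no arc goes from $I$ to its complement.  The next
lemma belongs to the theory of finite topologies with many open sets,
and we claim no novelty for it.  The case $m=1$ amounts to a result of
Sharp \cite{sharp} and Stephen \cite{stephen}, and Stanley
\cite{stanley71,stanley73} obtained much finer results.  The direct
proof below is all that we need.

\begin{lemma}\label{lem:count}
  In a digraph with $m$ arcs, the proportion of sets of vertices that
  are closed is at most $\frac12+2^{-m-1}$.
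\end{lemma}

\begin{proof}
  We induct on $m$, the case $m=0$ being trivial.  Choose a vertex $j$
  with $d\geq1$ in-neighbors.  A closed set that omits $j$ omits these
  $d$ vertices too, so such sets contribute at most
  $2^{-d-1}\leq\frac14$ to the proportion.

  If some arc leaves $j$, then the closed sets that contain $j$ also
  contribute at most $\frac14$, and we are done.  Otherwise, deleting
  $j$ leaves $m-d$ arcs, so by induction the closed sets that contain
  $j$ contribute at most $\frac12\bigl(\frac12+2^{d-m-1}\bigr)$.  The
  total is then at most
  $$2^{-d-1}+\tfrac14+2^{d-m-2}
  =\tfrac12+2^{-m-1}-\tfrac14\bigl(1-2^{1-d}\bigr)\bigl(1-2^{d-m}\bigr),$$
  and the last product is non-negative since $1\leq d\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
  For $j\in[r]$, let $Y_j$ be the union of all tight sets that are
  disjoint from $A_j$.  This set is tight, so
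  $$|s_\mcA(Y_j)|=r(Y_j)\leq r(E-A_j).$$
  Form a digraph on $[r]$ with an arc $i\to j$ whenever $i\ne j$ and
  $i\notin s_\mcA(Y_j)$.  At least $r-1-r(E-A_j)$ arcs enter $j$, so
  there are at least $\delta(\mcA)\geq k$ arcs in all.

  Every $I\in L_\mcA$ is closed.  Indeed, if $j\notin I$, then
  $I\subseteq s_\mcA(X)$ for some tight set $X$ that is disjoint from
  $A_j$.  Hence $I\subseteq s_\mcA(Y_j)$, so no arc goes from $I$ to
  $j$.  Lemma \ref{lem:count} now gives
  $|L_\mcA|\leq2^{r-1}+2^{r-1-k}$.  When $k\geq r$, the second term is
  less than $1$, so $|L_\mcA|\leq2^{r-1}$.
\end{proof}

By Theorem \ref{thm:intersection}, the bound for two presentations is
a consequence of the bound for one.

\begin{thm}\label{thm:intbound}
  If $\mcA$ and $\mcB$ are presentations of $M$ and $\mcB$ is not a
  reindexing of $\mcA$, then $|T_\mcA\cap T_\mcB|\leq\frac34\cdot2^r$.
  This is sharp for every $r\geq2$.
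\end{thm}

\begin{proof}
  The presentation $\mcC$ in Theorem \ref{thm:intersection} lies
  strictly above $\mcA$ or the reindexed $\mcB$, so its rank is at
  least $1$.  Theorem \ref{thm:bound} gives $|T_\mcA\cap
  T_\mcB|=|T_\mcC|\leq\frac34\cdot2^r$.  For the presentations
  $\mcA_0\prec\mcA_1$ above, $T_{\mcA_0}\cap T_{\mcA_1}=T_{\mcA_1}$ by
  Theorem \ref{thm:compare}, and this set has $\frac34\cdot2^r$
  elements.
\end{proof}

\end{document}
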